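\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mo}{\mathcal{O}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\exc}{Exc}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Open subsets of slc Fano log pairs]{Fundamental groups of open subsets of Fano log pairs with semi-log canonical singularities}
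\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J45; Secondary 14E30, 14F35}
\keywords{simple connectedness, Lefschetz theorem, Fano varieties, semi-log canonical singularities, local fundamental groups}

\begin{abstract}
Let $W$ be a union of slc strata of a Fano log pair with semi-log canonical singularities, and let $Z\subset W$ have codimension at least two. We show that $W\setminus Z$ is simply connected if $Z$ misses the minimal stratum, and that its fundamental group is finite if $Z$ does not contain the minimal stratum. Without the latter condition every finitely presented group occurs. The results hold for quasi-log canonical pairs with nef and log big anti-canonical class, over any base. In particular, the local fundamental group of a semi-log canonical singularity is finite at every point that is not an slc center.
\end{abstract}
\maketitle

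\section*{Introduction}
A Fano manifold is simply connected, and it remains so when a closed subset of codimension at least two is removed. For singular Fano varieties these two statements have been generalized separately.

The simple connectedness of the whole space was proved for Kawamata log terminal (klt) pairs in \cite{Tak00} and for log canonical (lc) pairs in \cite{Fuj17b}. Fujino and W.~Liu \cite{FL20} proved it for every union of slc strata of a Fano log pair with semi-log canonical (slc) singularities. Fujino \cite{Fuj22a} then extended their theorem to connected projective quasi-log canonical (qlc) pairs $[X,\omega]$ with $-\omega$ ample.

For open subsets, Braun \cite{Bra21} showed that the smooth locus of a klt Fano log pair, and that of a klt singularity, has finite fundamental group. These groups have the Jordan property \cite{BFMS22, BM24}. For lc pairs they can be infinite, as for the cone over an elliptic curve; see \cite{FM23, GLM23}. Recently Fu and Song \cite{FS26} proved that the orbifold fundamental group of a normal projective lc pair with nef anti-log canonical class is virtually nilpotent.

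In this paper we prove a common generalization of the theorems of Fujino--Liu, Fujino and Braun.

\begin{thm}[see Theorem \ref{thm:general}]\label{thm:main}
Let $[X,\omega]$ be a connected projective qlc pair such that $-\omega$ is nef and log big, for example a union of slc strata of an slc Fano log pair. Let $W_0$ be its minimal stratum and $d=\dim W_0$. Let $Z\subset X$ be a closed subset which has codimension at least two in every irreducible component of $X$ and does not contain $W_0$. Then:
\begin{enumerate}
\item $X\setminus Z$ is connected, and $\pi_1(W_0\setminus Z)\to\pi_1(X\setminus Z)$ is surjective;
\item $\pi_1(X\setminus Z)$ is finite, and it has a normal abelian subgroup of rank at most $d$ and index at most $c(d)$, where $c(d)$ depends only on $d$;
\item $X\setminus Z$ is simply connected if $Z\cap W_0=\emptyset$.
\end{enumerate}
\end{thm}

\noindent The theorems of \cite{FL20, Fuj22a} are the case where $Z=\emptyset$ and $-\omega$ is ample. The condition $W_0\not\subset Z$ cannot be dropped: every finitely presented group is $\pi_1(X\setminus W_0)$ for an slc Fano fivefold $X$ whose minimal stratum is a point (Example \ref{ex:all}). However, up to finite index such groups always come from one point of $W_0$.

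\begin{thm}\label{thm:anyZ}
Let $(X,\Delta)$ be a connected projective slc pair such that $-(K_X+\Delta)$ is nef and log big, with minimal slc stratum $W_0$ of dimension $d$. Let $G$ be either $\pi_1(X\setminus Z)$, where $Z$ is any closed subset of codimension at least two, or, if $X$ is normal, the orbifold fundamental group of $(X_{\mathrm{reg}},\Delta)$. Let $H\subset G$ be the image of the corresponding local group at a general point of $W_0$. Then $H$ is normal, and $G/H$ is a finite group as in Theorem~\ref{thm:main}\,(2). If $W_0$ is a point, then $G=H$.
\end{thm}

Both theorems are proved over an arbitrary base, which gives the following

\begin{cor}\label{cor:local}
Let $[X,\omega]$ be a qlc pair, for example a quasi-projective slc pair.
\begin{enumerate}
\item If $\dim_xX\geq 2$ and $\{x\}$ is not a stratum, then the link of $X$ at $x$ is connected and has finite fundamental group.
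\item If $X\to S$ is projective with connected fibers and $-\omega$ is nef and log big over $S$, then every fiber is simply connected.
\end{enumerate}
\end{cor}

\noindent For klt singularities, (1) is Koll\'ar's conjecture proved in \cite{Bra21}.

If $-\omega$ is only nef, then simple connectedness can fail. We show that the failure is caused by the minimal strata and by the \emph{links}. These are the non-minimal strata which are covered by $\omega$-trivial rational curves and whose normalization is purely log terminal as a generalized pair (Definition \ref{def:link}).

\begin{thm}[see Theorem \ref{thm:nef}]\label{thm:nefintro}
Let $[X,\omega]$ be a connected projective qlc pair such that $-\omega$ is nef. Then all unions of strata are simply connected if and only if there is only one minimal stratum, and this stratum and all links are simply connected.
\end{thm}

As in \cite{FL20, Fuj22a}, we pass from one stratum to the next by subadjunction. The new difficulty is that $Z$ may cut out a divisor on a smaller stratum, and a covering of $X\setminus Z$, possibly of infinite degree, then ramifies along it. Lemma \ref{lem:ram} bounds this ramification by the coefficient in the subadjunction formula. Its proof adapts the use of the torsion-free theorem in the adjunction of Ambro and Fujino \cite[Theorem 6.3.5]{Fuj17a}.

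The second ingredient is a connectedness lemma for infinite ramified coverings (Lemma \ref{lem:L2}), which takes the place of \cite[Corollary 1.4]{HM07}. The idea of separating the sheets of a covering by $L^2$ methods is due to Napier and Ramachandran \cite{NR98}; see also \cite{Tak00}. We combine it with a regularized determinant, so that it works over a base. The klt case \cite{Tak00, Bra21, BM24} is applied to the minimal stratum and is not reproved.

\medskip

\noindent{\bf Conventions:} Schemes are separated and of finite type over $\C$, and the closed subsets $Z$ and $T$ below are Zariski closed. Locally constant sheaves are sheaves of sets in the Euclidean topology. Base points are omitted, simply connected spaces are connected, and the rank of a finite group is its least number of generators. For the notation of the minimal model program (MMP) we follow \cite{Fuj17a}.

\section{Preliminary}

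\begin{defn}
A \emph{qlc pair} $[X,\omega]$ consists of a scheme $X$, an $\R$-line bundle $\omega$, and a proper morphism $f\colon Y\to X$ from a globally embedded simple normal crossing (snc) pair $(Y,B_Y)$ with $B_Y=B_Y^{\leq1}$, such that
\[
K_Y+B_Y\sim_\R f^*\omega\quad\text{and}\quad \mo_X\xrightarrow{\ \sim\ }f_*\mo_Y(\lceil -(B_Y^{<1})\rceil).
\]
The \emph{strata} of $X$ are the images of the strata of $(Y,B_Y)$. For a stratum $V$, we denote by $\partial V$ the union of the strata strictly contained in $V$. Given a projective morphism $\pi\colon X\to S$, we say that $-\omega$ is \emph{log big} over $S$ if $-\omega|_V$ is big over $\pi(V)$ for every stratum $V$.
\end{defn}

A quasi-projective slc pair $(X,\Delta)$ gives a qlc pair $[X,K_X+\Delta]$ whose strata are the slc strata \cite[Theorem 1.2]{Fuj14}. We use the following facts from \cite[Theorems 6.3.5, 6.3.11 and 5.6.2]{Fuj17a}.
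\begin{enumerate}
\item[(a)] A union $W$ of strata is a qlc pair whose strata are those contained in $W$. The intersection of two strata is a union of strata, and $V\setminus\partial V$ is normal. Thus $V$ is the smallest stratum through each point of $V\setminus\partial V$.
\item[(b)] If $-\omega$ is nef and log big over $S$, then $R^1\pi_*\mathcal I_W=0$. Hence, if the fiber $X_s$ is connected, so is $W\cap X_s$. In that case there is a smallest stratum $W_0$ meeting $X_s$, and it is normal near $X_s$.
\item[(c)] Let $(Y,\Xi)$ be an snc pair with $\Xi$ a boundary, $f\colon Y\to X$ a proper morphism, and $L$ a Cartier divisor such that $L-(K_Y+\Xi)$ is $f$-semi-ample. Then every associated prime of $R^qf_*\mo_Y(L)$ is the generic point of the image of a stratum of $(Y,\Xi)$.
\end{enumerate}

By \cite[Proposition 6.3.1]{Fuj17a} we may replace the ambient space of $Y$ by a log resolution, and $Y$ by the union of the divisors of discrepancy $-1$ which map into $Y$. So we may assume that $Y$ is quasi-projective. After blowing up the ambient space along the strata of $(Y,B_Y)$, in the order of increasing dimension, we may also assume:
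\begin{equation}\label{eq:res}
\begin{minipage}{0.8\textwidth}
every stratum of $(Y,B_Y)$ lies on an irreducible component of $Y$ which has the same image in $X$.
\end{minipage}
\end{equation}
We fix such an $f$. For a stratum $V$, let $Y_V$ be the union of the components of $Y$ with image $V$, and put $K_{Y_V}+B_{Y_V}=(K_Y+B_Y)|_{Y_V}$. If a prime divisor $P\subset V$ is not a stratum, then $P\not\subset\partial V$, and we put
\[
a_V(P)=\max\{c\mid (Y_V,B_{Y_V}+cf^*P)\text{ is sub-slc over the generic point of }P\}.
\]
When $V$ is an irreducible component of $X$ we simply write $a(P)$. For an lc pair $(X,\Delta)$ we have $a(P)=1-\mult_P\Delta$.

\begin{thm}[Fujino]\label{thm:sub}
Let $\nu\colon\bar V\to V$ be the normalization of a stratum. There is a projective birational morphism $p\colon V'\to\bar V$ from a smooth quasi-projective variety such that, with $\phi=\nu\circ p$,
\[
\phi^*\omega\sim_\R K_{V'}+B+M.
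\]
Here $B=B^{\leq 1}$ has snc support, $p_*B\geq0$, and $M$ has non-negative degree on every complete curve. Moreover:
\begin{itemize}
\item[(i)] $p(B^{=1})=\nu^{-1}(\partial V)$, and $\phi$ maps each component of $B^{=1}$ onto a stratum;
\item[(ii)] a prime divisor $P\subset V$ which is not a stratum has coefficient $1-a_V(P)$ in $B$, and $0<a_V(P)\leq 1$.
\end{itemize}
The same holds for the crepant pull-back to any log resolution of $(V',B)$.
\end{thm}

\begin{proof}
By \eqref{eq:res}, every stratum of $Y_V$ dominates $V$, and $(Y_V,B_{Y_V})\to\bar V$ is the qlc structure constructed in \cite[Theorem 1.1]{FL18}. Apply \cite[Theorem 1.3]{Fuj23} (see also \cite[Theorem 1.7]{Fuj22b}), where $B$ and $M$ are the traces of the discriminant and moduli b-divisors. Then (ii) is the definition of the discriminant. By the same definition, a divisor of coefficient one is dominated by an slc center of a crepant model of $(Y_V,B_{Y_V})$. This gives the second half of (i).
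\end{proof}

Let us turn to the topological notation. Let $S\subset\C^N$ be affine and $s\in S$. For a constructible subset $A$ of an $S$-scheme, let $A_s$ be its fiber over $s$, and $A_\e$ its part over the open ball of radius $\e$ around $s$. By semi-algebraic triviality, $A_{\e'}\subset A_\e$ is a homotopy equivalence for $0<\e'<\e\ll1$, and so is $A_s\subset A_\e$ if $A$ is proper over $S$. We always take $\e$ small and decrease it freely. The \emph{local case} is the one where $S$ is an affine neighborhood of a point $x\in X$, mapped to itself by the identity. We then write $N_x$ for $X_\e$.

\begin{thm}[{\cite{Bra21, BFMS22}, \cite[Theorem 10]{BM24}, \cite{Tak00}}]\label{thm:klt}
Let $(W,\Delta_1)$ be a klt pair of dimension $d$, projective over $S$, such that $-(K_W+\Delta_1)$ is ample over $S$ and $W_s$ is connected. Let $\Delta_0=\sum(1-1/m_P)P\leq\Delta_1$, where the $m_P$ are positive integers. Then the quotient of $\pi_1((W_{\mathrm{reg}}\setminus\supp\Delta_0)_\e)$ by the $m_P$-th powers of the small loops around the divisors $P$ is finite. It has a normal abelian subgroup of rank at most $d$ and index at most $c(d)$. If $W=W_s$, then $W$ is simply connected.
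\end{thm}

A dense Zariski open subset $j\colon U\hookrightarrow X$ is \emph{locally connected in} $X$ if $N_x\cap U$ is connected for every $x\in X$. In this case, for any locally constant sheaf $\mf$ on $U_\e$,
\begin{equation}\label{eq:unique}
\begin{minipage}{0.8\textwidth}
two sections of $j_*\mf$ over a subset $A\subset X_\e$ agree on an open and closed subset of $A$.
\end{minipage}
\end{equation}
Indeed, two sections of $\mf$ over $N_x\cap U$ are either equal or everywhere different.

\begin{lem}\label{lem:branch}
Let $V_0$ be the smallest stratum through a point $x$ of a qlc pair $[X,\omega]$. Then every analytic branch at $x$ of every stratum contains the germ of $V_0$. Consequently, if a closed subset $T$ contains no stratum, then $X\setminus T$ is locally connected in $X$.
\end{lem}

\begin{proof}
We use induction on the dimension of the stratum $V\ni x$. If $V=V_0$, then it is normal at $x$. Otherwise $x\in\partial V$, and a branch of $V$ is the image of a germ $(\bar V,\bar x)$ with $\bar x\in\nu^{-1}(\partial V)$. By Theorem \ref{thm:sub}\,(i), $\bar x$ lies on a subvariety which maps finitely onto a smaller stratum. So the branch contains a branch of that stratum, and the first assertion follows. Now $N_x\setminus T$ is a union of connected sets, one for each branch of $X$, and all of them contain the non-empty set $(V_0\cap N_x)\setminus T$.
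\end{proof}

\begin{defn}\label{def:adm}
An \emph{admissible open set} $(U,m)$ of a qlc pair $[X,\omega]$ consists of
\begin{itemize}
\item a dense Zariski open subset $j\colon U\hookrightarrow X$ which is locally connected in $X$;
\item for each prime divisor $Q$ on an irreducible component of $X$ such that $Q$ is not a stratum, a positive integer $m_Q$ with $m_Q\,a(Q)\leq1$, where $m_Q=1$ if $Q$ meets $U$.
\end{itemize}
Suppose that $X$ is projective over $S$ and that $X_s$ is non-empty and connected. Then $U_\e$ is connected. We denote by $G$ the quotient of $\pi_1(U_\e)$ by the normal subgroup generated by the $m_Q$-th powers of the small loops around the divisors $Q$. In the local case we write $G_x$.
\end{defn}

No relation is imposed along divisors which are strata. Thus, for a projective lc pair $(X,\Delta)$, the choice $U=X_{\mathrm{reg}}\setminus\supp\Delta$ and $m_Q=\lfloor 1/(1-\mult_Q\Delta)\rfloor$ gives the orbifold fundamental group of Theorem \ref{thm:anyZ}.

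Given $(U,m)$, we fix an algebraic Whitney stratification of $X$ such that $U$ and all strata are unions of its members. To avoid confusion we call these members \emph{pieces}. The piece which is dense in a stratum $V$ is denoted by $V^\circ$. A $G$-set $\Lambda$ defines a locally constant sheaf $\mf$ on $U_\e$, and we put
\[
\mg=j_*\mf.
\]
By the topological local triviality along the pieces \cite[Part I, Chapter 1]{GM88}, the sheaf $\mg$ is locally constant on each piece.

\section{Proof}
We will show that sections of $\mg$ extend from the minimal stratum to the whole space. We begin with the connectedness lemma, which is a statement about smooth varieties.

\begin{lem}\label{lem:L2}
Let $\bar V$ be a normal variety, projective over $S$, and $p\colon V'\to\bar V$ a projective birational morphism from a smooth variety. Let $B$ be an $\R$-divisor on $V'$ such that $-(K_{V'}+B)$ is nef and big over $S$. Let $D=R+E$ be a reduced snc divisor containing $\supp B$ and $\exc(p)$, where $R=\supp B^{\geq1}$. Let $j'\colon U'=V'\setminus D\hookrightarrow V'$, and let $\mf'$ be a locally constant sheaf on $U'_\e$. Assume that every connected component of $V'_s$ meets $R$, and that
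\begin{itemize}
\item[$(*)$] for each component $P$ of $E$ which is not $p$-exceptional, there is a positive integer $m$ with $m(1-\mult_PB)\leq1$ such that the $m$-th powers of the small loops around $P$ act trivially on $\mf'$.
\end{itemize}
Then every section $\sigma$ of $j'_*\mf'$ over $(R\setminus E)_\e$ extends to $V'_\e$.
\end{lem}

\begin{proof}
We treat the connected components of $V'_\e$ separately, so we may assume that $V'_s$ is connected.

\emph{Step 1.} Near a point of $R\cap E$, take a polydisc in which $R=\{z_1\cdots z_l=0\}$ and $E=\{z_{l+1}\cdots z_k=0\}$. The restriction of $\sigma$ to $\{z_1=\dots=z_l=0\}\setminus E$ is an element of the fiber of $\mf'$ which is fixed by all $k$ coordinate loops. It therefore extends to the polydisc. By \eqref{eq:unique} the extension agrees with $\sigma$ on $R\setminus E$, which is connected in the polydisc. Thus $\sigma$ extends to the closed subset $R_\e$, and hence to an open neighborhood $N$ of $R_\e$.

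Let $q\colon\tilde U\to U'_\e$ be the covering space of $\mf'$. We discard the components which do not meet the sheet $\sigma(N\cap U')$, so that $q$ has countable fibers. Choose a smooth function $\chi$ on $V'_\e$ with support in $N$ which equals $1$ near $R_\e$. Let $\tilde\chi$ be $\chi\circ q$ on the sheet $\sigma(N\cap U')$ and $0$ elsewhere. It is a smooth function on $\tilde U$. We now replace $\e$ by $\e/2$.

\emph{Step 2.} By Kodaira's lemma, $-(K_{V'}+B)\sim_\R A+C$, where $A$ is ample, $C\geq0$, and $(V',B+C)$ is sub-klt outside $R$. A positively curved metric on $A$ gives a K\"ahler form $\theta$ on $V'$ and a singular metric on $-K_{V'}$, that is, a volume form $\mu$. Its curvature is $\theta$ outside $\supp(B+C)$. Locally, if $B+C=\sum c_i\dv(g_i)$, then $\mu$ is $\prod|g_i|^{-2c_i}$ times a smooth positive volume form. Since $\mu$ is locally integrable outside $R$, we have
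\[
\int_{\tilde U}|\bar\partial\tilde\chi|^2_{q^*\theta}\,q^*\mu<\infty.
\]
Let $U''\subset U'\setminus\supp C$ be a dense affine open subset. Then $U''_\e$ is Stein, so $q^{-1}(U''_\e)$ has a complete K\"ahler metric. We regard functions as top holomorphic degree forms with values in $-K_{V'}$. The $L^2$ existence theorem \cite[Th\'eor\`eme 4.1]{Dem82} gives a function $u$ on $q^{-1}(U''_\e)$ with
\[
\bar\partial u=\bar\partial\tilde\chi\quad\text{and}\quad\int|u|^2q^*\mu<\infty.
\]
The holomorphic function $F=\tilde\chi-u$ is locally square integrable on $\tilde U$, so it extends holomorphically to $\tilde U$.

\emph{Step 3.} For $y\in U'_\e$ put
\[
\Phi(y)=\sum_{q(\tilde y)=y}|F(\tilde y)|^2,\qquad \Phi_0(y)=\sum_{q(\tilde y)=y}|u(\tilde y)|^2.
\]
By the mean value inequality the first series converges locally uniformly. We estimate it near a smooth point of $D$, where $D=\{z_1=0\}$. Let $d\lambda$ denote the Lebesgue measure.

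Suppose that the point lies on $R$. Then $u$ is holomorphic over a neighborhood of it, and $\Phi_0|z_1|^{-2}$ is integrable there. The covering is trivial over the polydisc $\mathbb D_y$ with center $y$ and radii $(|z_1(y)|/2,r_0,\dots,r_0)$, where $r_0$ is small and fixed. Hence
\begin{equation}\label{eq:decay}
\Phi_0(y)\leq \mathrm{const}\cdot\int_{\mathbb D_y}\Phi_0|z_1|^{-2}d\lambda\longrightarrow0\qquad\text{as }z_1(y)\to0.
\end{equation}
In particular, $\Phi$ is bounded near the point.

Suppose that the point lies on a non-exceptional component $P$ of $E$, and let $b=\mult_PB<1$. Then $\Phi|z_1|^{-2b}$ is integrable. With $m$ as in $(*)$, the substitution $z_1=w^m$ trivializes the covering, and $F$ becomes a family of holomorphic functions $F_i$ on $\{w\ne0\}$ with
\[
\sum_i\int|F_i|^2|w|^{2(m(1-b)-1)}d\lambda<\infty.
\]
The exponent of $|w|$ is non-positive, so $\sum_i\int|F_i|^2d\lambda<\infty$. Therefore the $F_i$ extend across $w=0$, and again $\Phi$ is bounded near the point.

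\emph{Step 4.} Consider the holomorphic function
\[
\Theta(y,t)=\prod_{q(\tilde y)=y}\bigl(1-tF(\tilde y)\bigr)e^{tF(\tilde y)}\qquad\text{on }U'_\e\times\C.
\]
It vanishes exactly where one of the factors does. Since $|(1-z)e^z|\leq e^{|z|^2/2}$, we have $|\Theta|\leq e^{|t|^2\Phi/2}$. By Step 3 and the normality of $\bar V$, the function $\Theta$ extends holomorphically to $\bar V_\e\times\C$.

On the compact connected fiber $\bar V_s$ it depends only on $t$, and it equals $1$ for $t=0$. So we can choose $r>1$ such that $\Theta$ has no zero on $\bar V_s\times\{|t|=r\}$. After decreasing $\e$, it has no zero on $\bar V_\e\times\{|t|=r\}$. This means that $|F|$ does not take the value $1/r$. Hence
\[
\Sigma=\{|F|>1/r\}\subset\tilde U
\]
is open and closed, and it is a covering of the connected space $U'_\e$. Near a smooth point of $D$ on $R_\e$, it coincides with the sheet $\sigma$ by \eqref{eq:decay}. Such points exist by assumption. Thus $\Sigma$ has degree one, and by \eqref{eq:unique} it defines an extension of $\sigma$.
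\end{proof}

From now on, $(U,m)$ is an admissible open set of a qlc pair $[X,\omega]$. The next lemma will be used to verify $(*)$ on the strata.

\begin{lem}\label{lem:ram}
Let $V$ be a stratum, $P\subset V$ a prime divisor which is not a stratum, and $x\in P$ a general point. Let $G_x\to\Z/n$ be a homomorphism. Assume that the associated torsor on $N_x\cap U$ extends across the points of $V^\circ\cap N_x$, and that the monodromy around $P$ of its restriction to $V^\circ\cap N_x$ generates $\Z/n$. Then $n\,a_V(P)\leq1$.
\end{lem}

\begin{proof}
Suppose that $n\,a_V(P)>1$. In particular $n\geq2$.

\emph{Step 1.} By Artin's comparison theorem for $R^1j_*(\Z/n)$ \cite[Expos\'e XVI, 4.1]{SGA4}, the torsor becomes algebraic on $U$ when we replace $X$ by an affine \'etale neighborhood of $x$. We replace $(Y,B_Y)$ by its base change. It is still an snc pair, and we will not need its ambient space. Property \eqref{eq:res}, the thresholds, and the equality $f_*\mo_Y(\lceil-(B_Y^{<1})\rceil)=\mo_X$ are preserved. By Lemma \ref{lem:branch}, we may shrink $X$ so that $V$ and $P$ are smooth and irreducible and all strata contain $V$.

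The set of points of $X$ near which the torsor is trivial is open in the Euclidean topology. It is constructible by the local triviality along the pieces. So it is Zariski open, and it meets $V$. The torsor extends to this set, and the extension is algebraic by the Riemann existence theorem. By Kummer theory it is given by $z^n=g$ near the generic point of $V$, where $g$ is a unit at that point. Multiplying by an $n$-th power, we may assume that $g$ is regular on $X$. It vanishes identically on no stratum.

The monodromy of $z^n=g$ around a divisor is the order of $g$ modulo $n$. We remove from $X$ the divisorial zeros of $g$ which do not pass through $x$, and replace $g$ by a power prime to $n$. Then
\begin{equation}\label{eq:orders}
\ord_P(g|_V)=kn+1\qquad\text{and}\qquad \tfrac1n\ord_Qg\in\tfrac1{m_Q}\Z
\end{equation}
for some integer $k\geq 0$ and for every prime divisor $Q\subset\{g=0\}$ on a component of $X$.

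\emph{Step 2.} The divisor $\dv(f^*g)$ contains no stratum of $(Y,B_Y)$. By \cite[Theorem 1.4]{BVP13} there is a projective modification of $Y$, an isomorphism over $\{g\neq0\}$, on which the pull-back of this divisor and the crepant pull-back of $B_Y$ together have snc support. It changes neither the strata nor the thresholds, and we replace $Y$ by it. We now forget $x$ and shrink $X$ around the generic point of $P$. So we may assume that $X$ is affine, that $P=\dv(t)$ on $V$, that $g|_V/t^{kn+1}$ is a unit, and that every component of $\dv(f^*t)$ on $Y_V$ dominates $P$. Put
\[
L=-\lfloor B_Y^{<1}+\tfrac1n\dv(f^*g)\rfloor,\qquad \Xi=B_Y^{=1}+\{B_Y^{<1}+\tfrac1n\dv(f^*g)\}.
\]
Then $\Xi$ is a boundary and $L-(K_Y+\Xi)\sim_\R-f^*\omega$. Let $Y''=Y-Y_V$ and consider
\[
0\to\mo_{Y''}(L-Y_V|_{Y''})\to\mo_Y(L)\to\mo_{Y_V}(L)\to0.
\]
By \eqref{eq:res}, no stratum of $(Y'',\Xi|_{Y''})$ maps into $V$. By (c), the sheaf $R^1f_*$ of the first term has no non-zero section supported on $V$. So the connecting map vanishes, and
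\[
H^0(Y,\mo_Y(L))\to H^0(Y_V,\mo_{Y_V}(L))
\]
is surjective.

\emph{Step 3.} For a prime divisor $\Gamma$ on $Y$, let $b_\Gamma$ be its coefficient in $B_Y^{<1}$. If $\Gamma\subset Y_V$, then $b_\Gamma+\frac1n\ord_\Gamma f^*t<1$ because $1/n<a_V(P)$. Hence
\[
\ord_\Gamma f^*t^k+\mult_\Gamma L=-\lfloor b_\Gamma+\tfrac1n\ord_\Gamma f^*t\rfloor\geq0.
\]
Thus $f^*t^k$ is a section of $\mo_{Y_V}(L)$, and it lifts to a section of $\mo_Y(L)$. Over $\{g\ne0\}$ the lift is the pull-back of a regular function $h$ with $h|_V=t^k$.

Let $Q$ be as in \eqref{eq:orders} and put $c=\frac1n\ord_Qg$. By the snc condition, $a(Q)=(1-b_\Gamma)/e$ for some prime divisor $\Gamma$ which dominates $Q$ and has multiplicity $e$ in $f^*Q$. Then
\[
e\ord_Qh\geq\lfloor b_\Gamma+ec\rfloor>e(c-a(Q))\geq e(c-1/m_Q).
\]
Both $\ord_Qh$ and $c$ lie in $\frac1{m_Q}\Z$, so $\ord_Qh\geq c$. Therefore $h^n/g$ has no pole on the normalization of $X$, and it is locally bounded on $X$. But its restriction to $V\setminus P$ is a unit times $t^{-1}$. This is a contradiction.
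\end{proof}

Consider the following situation:
\begin{equation}\label{eq:setting}
\begin{minipage}{0.8\textwidth}
$X$ is projective over $S$, the fiber $X_s$ is non-empty and connected, $-\omega$ is nef and log big over $S$, and $W_0$ is the smallest stratum meeting $X_s$.
\end{minipage}
\end{equation}
Let $H\subset G$ be the image of $G_y$ for a point $y\in(W_0^\circ)_\e$. It is well defined up to conjugacy, since $(W_0^\circ)_\e$ is connected by (b). We say that the \emph{extension property} holds if, for every $G$-set, every section of $\mg$ over $(W_0^\circ)_\e$ extends to $X_\e$.

The local case at a point $x\in V\setminus\partial V$ always satisfies \eqref{eq:setting}, with $W_0=V$. We call a stratum $V$ \emph{good} if the extension property holds in the local case at every $x\in V\setminus\partial V$. We will see that all strata are good.

\begin{lem}\label{lem:normal}
Assume \eqref{eq:setting} and the extension property. Then $H$ is normal in $G$, and there is a surjection $\rho\colon\pi_1((W_0^\circ)_\e)\to G/H$. For every $G$-set $\Lambda$, the restriction of $\mg$ to $(W_0^\circ)_\e$ is given by the action on $\Lambda^H$ through $\rho$.
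\end{lem}

\begin{proof}
Let $\Lambda$ be the set of conjugates of $H$. For $y\in(W_0^\circ)_\e$, assign to each base point $u\in N_y\cap U$ the image of $\pi_1(N_y\cap U,u)$. This is a section of $\mf$ over $N_y\cap U$. By local triviality along $W_0^\circ$, these germs form a section of $\mg$ over $(W_0^\circ)_\e$. It extends, so $G$ has a fixed point on $\Lambda$. Thus $H$ is normal.

For $\Lambda=G/H$, the restriction of $\mg$ to $(W_0^\circ)_\e$ is a $G/H$-torsor. Let $\rho$ be its monodromy. For an arbitrary $\Lambda$ the restriction is the associated bundle with fiber $\Lambda^H$. Finally, let $K\subset G$ be the preimage of the image of $\rho$. For $\Lambda=G/K$ there is a section over $(W_0^\circ)_\e$. It extends, and so $K=G$.
\end{proof}

\begin{cor}\label{cor:mP}
Let $V$ be a good stratum and $P\subset V$ a prime divisor which is not a stratum. There is a positive integer $m_P$ with $m_P\,a_V(P)\leq1$ such that the $m_P$-th powers of the small loops around $P$ act trivially on $\mg|_{V^\circ}$, for every sheaf $\mg$ as above.
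\end{cor}

\begin{proof}
If $P$ meets $V^\circ$, take $m_P=1$. Otherwise let $x\in P$ be general. Then $\pi_1(V^\circ\cap N_x)=\Z$. By Lemma \ref{lem:normal} in the local case, the loop around $P$ generates the quotient $G_x/H_x$, where $H_x$ is the local version of $H$, and it acts on $\mg|_{V^\circ}$ through this group. By Lemma \ref{lem:ram}, every finite quotient of this cyclic group has order at most $1/a_V(P)$. So the group is finite, and we let $m_P$ be its order. By local triviality, $m_P$ does not depend on the general point $x$.
\end{proof}

\begin{lem}\label{lem:step}
Let $V$ be a good stratum such that $-\omega|_V$ is nef and big over $S$, and such that $V_s$ is connected and meets $\partial V$. Let $T\subset\partial V$ be a closed subset containing no stratum. Then every section $\sigma$ of $\mg$ over $(\partial V\setminus T)_\e$ extends to $(V\setminus T)_\e$.
\end{lem}

\begin{proof}
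Take $V'$ as in Theorem \ref{thm:sub}. We may assume that there is an snc divisor $D$ containing $\supp B$, $\exc(p)$ and $\phi^{-1}(V\setminus V^\circ)$, such that $\phi^{-1}(T)$ is a union of components of $D$. Write $D=R+E$ with $R=B^{=1}$. We identify $U'=V'\setminus D$ with an open subset of $V^\circ$, and let $\mf'$ be the restriction of $\mg$ to $U'_\e$.

We check the assumptions of Lemma \ref{lem:L2}. The divisor $-(K_{V'}+B)\sim_\R M-\phi^*\omega$ is nef and big over $S$. By Theorem \ref{thm:sub}\,(i), a non-exceptional component of $E$ does not map into $\partial V$. So $(*)$ follows from Theorem \ref{thm:sub}\,(ii) and Corollary \ref{cor:mP}. Since $\nu$ is an isomorphism outside $\partial V$, every connected component of $\bar V_s$ meets $\nu^{-1}(\partial V)=p(R)$. Hence every connected component of $V'_s$ meets $R$.

By Theorem \ref{thm:sub}\,(i) we also have $\phi^{-1}(T)\subset E$. Therefore $\sigma$ pulls back to a section of $j'_*\mf'$ over $(R\setminus E)_\e$. Lemma \ref{lem:L2} extends it, and gives a section $\tau$ of $\mg$ over $U'_\e$. This section extends to $V^\circ_\e$, because $V^\circ$ is smooth and $\mg$ is locally constant on it. It then extends to $(V\setminus\partial V)_\e$, because $V$ is good and the local extensions are unique by \eqref{eq:unique}.

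It remains to see that $\sigma$ and $\tau$ fit together at a point $y\in(\partial V\setminus T)_\e$. Represent $\sigma$ near $y$ by a section $\tilde\sigma$ of $\mg$ over $N_y$. Each connected component $A$ of $\nu^{-1}(N_y)$ meets $p(R)$, and hence $p(R\setminus E)$. So $\tau$ and $\tilde\sigma$ agree at some point of $A\cap U'$, and this set is connected since $A$ is normal. By \eqref{eq:unique} they agree on $U'\cap N_y$, and then on $(V\setminus\partial V)\cap N_y$.
\end{proof}

\begin{lem}\label{lem:ext}
The extension property holds whenever \eqref{eq:setting} does. In particular, every stratum is good.
\end{lem}

\begin{proof}
We use descending induction on $\dim W_0$. Every stratum $V\neq W_0$ which meets $X_\e$ strictly contains $W_0$, so it is good by the induction hypothesis. Moreover $V_s$ is connected by (b).

Put $T=W_0\setminus W_0^\circ$. After shrinking $S$ it contains no stratum. Given a section of $\mg$ over $(W_0\setminus T)_\e$, we apply Lemma \ref{lem:step} to the strata $V\ne W_0$, if there are any, in the order of increasing dimension. By (a), each $V$ meets the union of the preceding strata exactly in $\partial V$. We obtain a section of $\mg$ over $(X\setminus T)_\e$, that is, a section of $\mf$ over $(U\setminus T)_\e$. By Lemma \ref{lem:branch} it extends to $U_\e$. This is the required section of $\mg$ over $X_\e$.
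\end{proof}

\begin{thm}\label{thm:general}
Let $(U,m)$ be an admissible open set of a qlc pair $[X,\omega]$ satisfying \eqref{eq:setting}, and let $d=\dim W_0$. Then:
\begin{enumerate}
\item $H$ is normal in $G$, and $\pi_1((W_0^\circ)_\e)\to G/H$ is surjective;
\item $G/H$ is finite, and it has a normal abelian subgroup of rank at most $d$ and index at most $c(d)$;
\item $H=1$ if $U$ meets $W_0$, and $G=1$ if $U$ contains $W_0\cap X_s$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Lemmas \ref{lem:ext} and \ref{lem:normal}.

For (2), shrink $S$ so that $\partial W_0=\emptyset$, and apply Theorem \ref{thm:sub} to $V=W_0$. Then $(V',B)$ is sub-klt and $M-\frac12\phi^*\omega$ is nef and big over $S$. Choose an effective divisor $C\sim_\R M-\frac12\phi^*\omega$ such that $(V',B+C)$ is sub-klt. Then $(W_0,p_*(B+C))$ is klt, and its log canonical class is $\frac12\omega|_{W_0}$. By Kodaira's lemma we get a klt pair $(W_0,\Delta_1)$ such that $\Delta_1\geq p_*B$ and $-(K_{W_0}+\Delta_1)$ is ample over $S$. The integers of Corollary \ref{cor:mP} satisfy
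\[
\sum_P\Bigl(1-\frac1{m_P}\Bigr)P\leq\sum_P(1-a_{W_0}(P))P=p_*B\leq\Delta_1.
\]
By that corollary for $\Lambda=G/H$, the surjection in (1) kills the $m_P$-th powers of the loops around each $P$. So $G/H$ is a quotient of the group in Theorem \ref{thm:klt}, and (2) follows.

If $U$ meets $W_0$, then $W_0^\circ\subset U$ and so $H=1$. Assume that $U\supset W_0\cap X_s$. Then $G$ is a quotient of $\pi_1((W_0)_\e)$ by (1). If $W_0\subset X_s$, this group is trivial by Theorem \ref{thm:klt}.

Otherwise, take a function on $S$ which vanishes at $s$ but not on the smallest lc stratum of $(W_0,\Delta_1)$ meeting the fiber. Add its divisor to $\Delta_1$, with the largest coefficient for which the pair is lc near the fiber. The dimension of the smallest stratum drops. Repeating this, we get an lc pair on $W_0$, anti-ample over a neighborhood of $s$, whose smallest stratum lies in the fiber. The case just treated applies to this pair, with the open set $W_0$, and gives $\pi_1((W_0)_\e)=1$.
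\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:anyZ} and of Corollary \ref{cor:local}]
All three are special cases of Theorem \ref{thm:general}. In Theorem \ref{thm:main}, the set $Z$ contains no stratum. So $U=X\setminus Z$, with all $m_Q=1$, is admissible by Lemma \ref{lem:branch}, and $G=\pi_1(U)$. In Theorem \ref{thm:anyZ}, the set $X\setminus Z$ is locally connected in $X$ by Hartshorne's connectedness theorem \cite{Har62}, since $X$ is $S_2$. The orbifold case was explained after Definition \ref{def:adm}.

In Corollary \ref{cor:local}\,(1), no component of $X$ through $x$ is a curve. Indeed, such a curve would be the smallest stratum through $x$, and hence the only component through $x$. So we can take $U=X\setminus\{x\}$ in the local case. For (2) we take $U=X$.
\end{proof}

The following example is in the spirit of the constructions in \cite{KK14}.

\begin{ex}\label{ex:all}
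Let $\Pi$ be a finitely presented group, and $K$ a triangulation of a closed connected oriented smooth $4$-manifold with fundamental group $\Pi$. Let $X_0$ be the projective Stanley--Reisner scheme of $K$, which is the union of one coordinate $\PP^4$ for each facet. Let $X$ be the projective cone over $X_0$, with vertex $v$.

All positive-dimensional links in the cone over $K$ are connected, and a face of codimension one lies in at most two facets. So $X$ is $S_2$ and nodal in codimension one. With the signs given by the orientation, the torus invariant logarithmic volume forms on the components glue to a generator of $\omega_X(X_0)$. Thus $-K_X\sim X_0$ is ample. On each component $\PP^5$ the conductor consists of the five coordinate hyperplanes through $v$. Hence $X$ is an slc Fano variety with minimal stratum $\{v\}$.

The non-empty intersections of components of $X_0$ are projective spaces, and the components have the same nerve as the facets of $K$. So $\pi_1(X_0)=\Pi$. Since $X\setminus\{v\}$ is a line bundle over $X_0$, we get $\pi_1(X\setminus\{v\})=\Pi$.
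\end{ex}

\section{The nef case}
Simple connectedness fails in two ways without log bigness. The minimal stratum may not be simply connected, as for the blown-up cone over an elliptic curve with its negative section, where $-\omega$ is even nef and big. Or a stratum may be glued to itself, as for a nodal cubic curve with $\omega=0$. Both examples appear in \cite[Section 6]{Fuj17b}. The second one leads to the following notion, modeled on Koll\'ar's $\PP^1$-links \cite[Section 4.4]{Kol13}.

\begin{defn}\label{def:link}
A non-minimal stratum $V$ of a projective qlc pair $[X,\omega]$ is a \emph{link} if it is covered by rational curves $C$ with $\omega\cdot C=0$, and the divisor $B^{=1}$ in Theorem \ref{thm:sub} is smooth.
\end{defn}

We use the following consequence of the connectedness theorem of Birkar \cite[Theorem 1.2 and Section 3]{Bir24} and Filipazzi--Svaldi \cite[Theorem 1.1]{FS23}.
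\begin{enumerate}
\item[(d)] Suppose that a generalized pair has nef anti-log canonical class over the base of a contraction. If a fiber meets the non-klt locus in a disconnected set, then every non-klt center meeting that fiber dominates the base.
\end{enumerate}
The reduction to a Mori fiber space in Step 1 below is also taken from these papers.

\begin{thm}\label{thm:nef}
Let $[X,\omega]$ be a connected projective qlc pair such that $-\omega$ is nef, and let $W$ be the union of all minimal strata and all links. Let $Z$ be a closed subset which has codimension at least two in every component of $X$ and contains no stratum. Then $W\setminus Z$ is connected and $\pi_1(W\setminus Z)\to\pi_1(X\setminus Z)$ is surjective.
\end{thm}

\begin{proof}
It suffices to show that, for every locally constant sheaf $\mf$ on $U=X\setminus Z$, every section over $W\setminus Z$ extends to $U$. We proceed stratum by stratum as in Lemma \ref{lem:ext}, with $T=W\cap Z$. All strata are good, and the proof of Lemma \ref{lem:step} uses bigness only to apply Lemma \ref{lem:L2}.

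So let $V$ be a stratum which is neither minimal nor a link, and keep the notation of the proof of Lemma \ref{lem:step}. We have to extend a section $\sigma$ of $j'_*\mf'$ from $R\setminus E$ to $V'$. By Step 1 of Lemma \ref{lem:L2}, it extends to $R$. We may then replace $V'$ by a higher model and enlarge $D$. No component of $R$ maps into $Z$, so $\mf'$ has trivial monodromy around $R$.

\emph{Step 1.} The divisor $M'=-(K_{V'}+B)$ is nef. Thus $(\bar V,p_*B+p_*M')$ is a generalized lc pair with trivial log canonical class, and it is not generalized klt. Take a $\Q$-factorial generalized dlt model, decrease slightly the coefficients equal to one, and run an MMP \cite[Section 4]{BZ16}. It ends with a Mori fiber space $\psi\colon V_1\to S_1$, and we may assume that $p_1\colon V'\to V_1$ is a morphism.

The divisor $R_1=p_{1*}R$ is $\psi$-ample. We have $p_1(R)=R_1$, since the perturbed pair is generalized klt. Every prime divisor on $V_1$ is a divisor on $\bar V$ or a component of $R$, so $(*)$ holds for $p_1$. Let $\mg_1$ be the direct image of $\mf'$ on $V_1$. Lemma \ref{lem:L2}, applied over affine open subsets of $V_1$, shows that $\sigma$ descends to a section of $\mg_1$ over $R_1$.

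\emph{Step 2.} Let $S_1^\circ\subset S_1$ be a dense Zariski open set over which the fibers are normal and $(V_1,R_1,U')$ is topologically locally trivial. Over $S_1^\circ$, the map
\[
\psi_*\mg_1\to\psi_*(\mg_1|_{R_1})
\]
is an injection of locally constant sheaves. Suppose that $\sigma$ extends to the fiber over one point $t\in S_1^\circ$. Then it lies in the image over all of $S_1^\circ$. We get a section of $\mf'$ on a dense Zariski open subset of $U'$, and hence on $U'$. By \eqref{eq:unique} it agrees with $\sigma$ on the horizontal components of $R_1$. It also agrees on the vertical ones, which are unions of fibers and so meet the horizontal ones. It is therefore enough to find one such $t$.

\emph{Step 3.} Assume that the general fiber of $\psi$ has dimension at least two. Then $(R_1)_t$ is connected, and $\sigma$ is defined on a connected neighborhood $N$ of it in the fiber. For $k$ large and divisible, $N$ contains a general member $C$ of the very ample system $|k(R_1)_t|$. The map $\pi_1(C\cap U')\to\pi_1(U'_t)$ is surjective by the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, 5.1]{GM88}. So $\sigma$ extends to the fiber.

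Now assume that the general fiber is a curve $C\cong\PP^1$. It avoids $p_1(\exc(p_1))$, and $B\cdot C=2-M'\cdot C$. If $M'\cdot C>0$, then $C$ meets $R$ in exactly one point, and $B|_C$ has at most one other point with coefficient at least $1/2$. By $(*)$, the sheaf $\mf'|_C$ has non-trivial monodromy around at most one point. So it is constant, and $\sigma$ extends to $C$.

\emph{Step 4.} We are left with the case $M'\cdot C=0$. Since $M'\sim_\R M-\phi^*\omega$ is a sum of two nef classes, $\phi^*\omega\cdot C=0$. As $V$ is not a link, two components of $R$ meet. After blowing up their intersection, $R$ has a component $R'$ which is exceptional over $V_1$, and which therefore does not dominate $S_1$. Let $t_0$ be a point of its image. By (d), the set $R_1\cap\psi^{-1}(t_0)$ is connected.

Let $h\ne0$ be a regular function near $t_0$ which vanishes on the image of $R'$. We may assume that $D$ contains the divisor of $h$ on $V'$. Over a neighborhood of $t_0$ put
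\[
B'=B+\delta_1\dv(h)-\delta_2\,p_1^*R_1,\qquad0<\delta_2\ll\delta_1\ll1.
\]
Then $-(K_{V'}+B')$ is nef and big over this neighborhood, and $R'\subset\supp (B')^{\geq1}\subset R$. Condition $(*)$ holds for $B'$ and $p_1$. Indeed, the only non-exceptional divisors whose coefficients decrease are components of $R$, and for these we can take $m=1$.

Lemma \ref{lem:L2} gives a section of $\mg_1$ near $\psi^{-1}(t_0)$ which agrees with $\sigma$ at a point of $R_1\cap\psi^{-1}(t_0)$. By \eqref{eq:unique} it agrees with $\sigma$ near the whole of this connected set. So $\sigma$ extends to all fibers near $t_0$, and we conclude by Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nefintro}]
Distinct minimal strata are disjoint, so the conditions are necessary. Conversely, assume that they hold. Then every stratum contains the minimal one $W_0$, so every union $X'$ of strata is connected. The links of the qlc pair $X'$ are the links of $X$ contained in it. By Theorem \ref{thm:nef}, $\pi_1(X')$ is a quotient of the fundamental group of the union of $W_0$ and these links. We build this union by adding one link at a time. Each time the intersection is a union of strata, and hence connected. By the van Kampen theorem the union is simply connected, and so is $X'$.
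\end{proof}

\end{document}
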